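# A short proof of the Witte–Wei equations for Cauchy–Laguerre gap probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witte and Wei showed that the gap probabilities of the Cauchy–Laguerre two-matrix model are governed by a closed system of nonlinear differential equations in 23 variables, with eight constraints and a compatible Lax representation. We give a short, self-contained proof. Moving either cutoff, or dilating all variables, changes the bimoment matrix by a matrix of rank one. The equations and the differential constraints are read off from these three flows. A change of frame then gives compatibility and complete integrability.

## 1. Introduction

Let $s,t>0$ and $\xi,\psi\in\mathbb C$. Let $a$, $b$ and $a+b$ have real part greater than $-1$, so that the integrals below converge. Put $c=a+b+1$ and

$$w_1(x)=(1-\xi\mathbf 1_{x>s})x^ae^{-x},\qquad w_2(y)=(1-\psi\mathbf 1_{y>t})y^be^{-y},$$

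$$\langle p,q\rangle=\int_0^\infty\!\!\int_0^\infty\frac{p(x)q(y)}{x+y}\,w_1(x)w_2(y)\,dx\,dy,\qquad Z_N=\det\big(\langle x^j,y^k\rangle\big)_{j,k=0}^{N-1}.$$

Divided by its value at $\xi=\psi=0$, $Z_N$ is the generating function of gap probabilities in the Cauchy–Laguerre two-matrix model. For $b=a+1$, $t=s$, $\psi=\xi$, this ratio is the square of the generating function of the unconstrained Bures–Hall ensemble [FK]. The fixed-trace ensemble follows by Laplace inversion.

**Known results.** Bertola, Gekhtman and Szmigielski developed the theory of the biorthogonal polynomials [BGS1] and solved the case $\xi=\psi=0$ [BGS2]. Bertola [B] used a Riemann–Hilbert problem to identify semiclassical Cauchy bimoment determinants with isomonodromic tau functions. The explicit constrained system for the weights above, with its Lax equations, is the main result of Witte and Wei [WW, §4]. I know of no other proof of it. The recent paper [WHW] rederives the Christoffel–Darboux and spectral derivative formulas for $\xi=\psi=0$, $b=a+1$.

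**What is new.** The main contribution is a simpler proof of this result. It replaces four parts of the argument in [WW].

1. The spectral derivatives are obtained there from two five-case tables of integrals with kernel $(x+y)^{-2}$. Here they come from a dilation, treated together with the two cutoff flows.
2. The system is closed there by shifting $n$ and applying the four-term recurrences. Here it is closed by the single identity (15).
3. The constraints are obtained there by separate arguments, two of them through traces of Lax matrices. Here three are immediate, and the other five come from computing $s\partial_s+t\partial_t$ in two ways.
4. Compatibility is verified there entry by entry. Here it reduces to two commutator identities.

The last step also gives a normal form for the system and its Frobenius integrability, which are not stated in [WW]. We also correct one column of their wave matrix.

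**Sources of ideas.** The identity $\mathsf X+\mathsf Y^T=\pi\eta^T$ is from [BGS1]. Step 1 below and the derivation of the two cutoff flows are condensed forms of arguments in [WW]. Triangular splitting is standard for the Toda lattice [AvM], and the use of dilations for gap probabilities goes back to [TW, ASvM]. The normal form is of the type found in [JMMS]; see [S, MF] for products of Ginibre matrices. No result from these papers is assumed in the proofs.

## 2. Statements

Fix $n\ge0$. We work locally in $(s,t)$ and assume $Z_1\cdots Z_{n+2}\neq0$. Gaussian elimination gives polynomials $P_k,Q_k$ of degree $k\le n+1$, smooth in $(s,t)$, with $\langle P_k,Q_l\rangle=\delta_{kl}$ and a common leading coefficient $S_k$. Here $S_k^2=Z_k/Z_{k+1}$ and $Z_0=1$. Put

$$\pi_k=\int w_1P_k,\quad \eta_k=\int w_2Q_k,\quad X=\langle xP_n,Q_n\rangle,\quad Y=\langle P_n,yQ_n\rangle,$$

and assume $\pi_n\eta_n\ne0$. These assumptions are contained in the "generic conditions" of [WW]. Write $p^{(0)}=p$, $q^{(0)}=q$ and, for arguments off $[0,\infty)$,

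$$p^{(1)}(x)=\int\frac{w_1(z)p(z)}{x-z}dz,\qquad q^{(1)}(y)=\int\frac{w_2(z)q(z)}{y-z}dz .$$

The subscripts $\pm$ stand for $n\pm1$. The *window* of a sequence $f$ is the column $(f_+,f_n,f_-)^T$, also written $f$. Quantities with index $-1$ are zero. The two cutoffs carry the following data.

| $i$ | $s_i$ | $x_i=-y_i$ | $\mu_i$ | $u^i$ | $v^i$ | $\gamma_i$ | $\gamma_i^*$ |
|---|---|---|---|---|---|---|---|
| 1 | $s$ | $s$ | $\xi s^ae^{-s}$ | $P(s)$ | $Q^{(1)}(-s)$ | $0$ | $b+s$ |
| 2 | $t$ | $-t$ | $\psi t^be^{-t}$ | $P^{(1)}(-t)$ | $Q(t)$ | $a+t$ | $0$ |

The **23 variables** are $X$, $Y$ and the windows of $u^1,u^2,v^1,v^2,\pi,\eta,S$. Throughout, $\{i,j\}=\{1,2\}$ and

$$\partial_i=\partial/\partial s_i,\qquad E=s\partial_1+t\partial_2,\qquad \mathcal D=x\partial_x+E,$$

$$W_i=\mu_i\,u^i(v^i)^T,\qquad \Delta=\pi\eta^T-sW_1-tW_2,\qquad \alpha=S_n/S_+,\qquad\beta=S_-/S_n .$$

Let $W_0$ be $\pi\eta^T$ with its $(k,k)$ entry replaced by $2k+c+(sW_1+tW_2)_{kk}$. For windows $f,g$ and a $3\times3$ matrix $W$, define

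$$\ell_x(f)=\frac{-\alpha f_++(Y+x)f_n+\beta f_-}{\pi_n},\qquad m_y(g)=\frac{-\alpha g_++(X+y)g_n+\beta g_-}{\eta_n},$$

$$\Gamma_{x,y}(f,g)=\ell_x(f)m_y(g)+\alpha(f_+g_n+f_ng_+),\qquad 
B(W)=\frac12\begin{pmatrix}W_{++}&0&0\\0&-W_{nn}&0\\0&-2W_{-n}&-W_{--}\end{pmatrix}.$$

The Lax matrices are defined by

$$\mathcal B_i(x)f=B(W_i)f+\mu_i\frac{\Gamma_{x,y_i}(f,v^i)}{x-x_i}u^i,\qquad 
\mathcal E(x)f=\big(B(W_0)-\tfrac c2\big)f+\ell_x(f)\pi,$$

$$x\mathcal A=\mathcal E-s\mathcal B_1-t\mathcal B_2 .$$

They are rational in the 23 variables. Finally, put $(f|g)=\sum_{k=0}^nf_kg_k$. For $f=P^{(\varepsilon)}(x)$ and $g=Q^{(\theta)}(y)$, with $\varepsilon,\theta\in\{0,1\}$, define the kernel

$$K(f,g)=(f|g)+\frac{\varepsilon\theta}{x+y},$$

where the last term is omitted if $\varepsilon\theta=0$.

Exchanging the two weights and relabelling $1\leftrightarrow2$ turns each formula into its *mirror*. This swaps

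$$(x,a,P,\pi,X,\ell,u^i,x_i,\gamma_i)\longleftrightarrow(y,b,Q,\eta,Y,m,v^i,y_i,\gamma_i^*),$$

transposes $W_0,W_1,W_2,\Delta$, and reverses the arguments and subscripts of $K$ and $\Gamma$.

**Theorem 1 (the Witte–Wei system).** *The following identities and their mirrors hold.*

*(a) Kernels and linear equations. For $f=P^{(\varepsilon)}(x)$ and $g=Q^{(\theta)}(y)$,*

$$(x+y)K(f,g)=\Gamma_{x,y}(f,g),\tag{1}$$

$$\partial_if=B(W_i)f+\mu_iK(f,v^i)u^i,\qquad \mathcal Df=\big(\mathcal E(x)+\varepsilon(a-x)\big)f.\tag{2}$$

*In particular, $\partial_if=\mathcal B_i(x)f$ for $x\neq x_i$.*

*(b) The closed system. With $\partial_i$ acting also on the evaluation points,*

$$\partial_iS_k=\tfrac12(W_i)_{kk}S_k,\qquad \partial_iX=\beta(W_i)_{n-}-\alpha(W_i)_{+n},\tag{3}$$

$$\partial_i\pi=B(W_i)\pi+\mu_im_{y_i}(v^i)u^i,\tag{4}$$

$$\partial_ju^i=\mathcal B_j(x_i)u^i,\qquad s_i\partial_iu^i=\big(\mathcal E(x_i)+\gamma_i-s_j\mathcal B_j(x_i)\big)u^i.\tag{5}$$

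*(c) The constraints. There are eight, counting the mirrors of (C4) and (C5):*

$$X+Y=\pi_n\eta_n,\tag{C1}$$

$$\Gamma_{x_i,y_i}(u^i,v^i)=0\quad(i=1,2),\tag{C2}$$

$$\Delta_{nn}=2n+c,\tag{C3}$$

$$X=\alpha\Delta_{+n}-\beta\Delta_{n-},\tag{C4}$$

$$\textstyle\sum_is_i\mu_im_{y_i}(v^i)u^i_n=\pi_n\big(\ell_0(\pi)-n-b\big).\tag{C5}$$

*(d) The gap probability. We have $\partial_i\log Z_{n+1}=-\mu_iK(u^i,v^i)$, where*

$$K(u^i,v^i)=\frac{u^i_nm_{y_i}(v^i)}{\pi_n}+\frac1{x_i}\Gamma_{x_i,y_i}\Big(\big(\mathcal E(x_i)-s_j\mathcal B_j(x_i)-s_iB(W_i)\big)u^i,\,v^i\Big).\tag{6}$$

**Theorem 2 (the Lax triplet).** *Let $n\ge1$, $\operatorname{Im}x>0$ and $F_k(x)=\langle P_k,(x+\cdot)^{-1}\rangle$. The matrix of windows*

$$\mathcal P_n=\big(P(x),\ e^xx^{-a}P^{(1)}(x),\ x^{-a-b}F(x)\big)$$

*is invertible and satisfies $\partial_x\mathcal P_n=\mathcal A\mathcal P_n$ and $\partial_i\mathcal P_n=\mathcal B_i\mathcal P_n$. If the standing assumptions also hold at $n+1$, then $\mathcal P_{n+1}=\mathcal K_n\mathcal P_n$, where $\mathcal K_n$ is the companion matrix of the four-term recurrence. Hence the recurrence, spectral and deformation equations are compatible.*

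Witte and Wei also show that compatibility follows from the equations and constraints alone. The next theorem contains that statement.

**Theorem 3 (integrability).** *Treat the 23 variables as indeterminates, with $S_\pm,S_n,\pi_n,\eta_n$ invertible, and define derivations $\partial_1,\partial_2$ by (3)–(5) and their mirrors. Modulo the ideal generated by the eight constraints, the derivatives of the constraints vanish, $\partial_1$ and $\partial_2$ commute, and the operators*

$$\partial_x-\mathcal A,\qquad\partial_1-\mathcal B_1,\qquad\partial_2-\mathcal B_2$$

*commute pairwise.*

The appendix matches these formulas with those of [WW].

## 3. Proof of Theorem 1

In this section vectors and matrices are indexed by $0,\dots,n+1$.

### Step 1. Multiplication by $x$

Put $\mathsf X_{kl}=\langle xP_k,Q_l\rangle$ and $\mathsf Y_{kl}=\langle P_l,yQ_k\rangle$. Both vanish for $l>k+1$ and equal $S_k/S_{k+1}$ for $l=k+1$. Cancelling the denominator $x+y$ gives $\mathsf X+\mathsf Y^T=\pi\eta^T$, which contains (C1). It follows that for arbitrary vectors $f,g$,

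$$(\mathsf Xf)_n=\pi_n\big((f|\eta)-\ell_0(f)\big),\tag{7}$$

$$(\mathsf Xf|g)+(f|\mathsf Yg)=(f|\eta)(\pi|g)+\alpha(f_+g_n+f_ng_+).\tag{8}$$

Now take $f=P^{(\varepsilon)}(x)$ and $g=Q^{(\theta)}(y)$. For $k\le n$ we have $xf_k=(\mathsf Xf)_k+\varepsilon\pi_k$ and $yg_k=(\mathsf Yg)_k+\theta\eta_k$. So (7) and its mirror give

$$\ell_x(f)=(f|\eta)+\varepsilon,\qquad m_y(g)=(\pi|g)+\theta,\tag{9}$$

and (8) becomes $(x+y)(f|g)=\Gamma_{x,y}(f,g)-\varepsilon\theta$. This is (1). At $(x,y)=(x_i,y_i)$ it gives (C2).

### Step 2. Three flows of rank one

For fixed polynomials $p,q$, the fundamental theorem of calculus gives

$$\partial_1\langle p,q\rangle=-\mu_1p(s)q^{(1)}(-s),\qquad\partial_2\langle p,q\rangle=-\mu_2p^{(1)}(-t)q(t).\tag{10}$$

Replace $(s,t)$ by $(\lambda s,\lambda t)$ and rescale the integration variables. Then $\langle p,q\rangle$ becomes

$$\lambda^c\iint \frac{p(\lambda x)q(\lambda y)}{x+y}e^{(1-\lambda)(x+y)}w_1(x)w_2(y)\,dx\,dy .$$

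Differentiate at $\lambda=1$, which dominated convergence permits. The factor $x+y$ from the exponential cancels the denominator, so

$$E\langle p,q\rangle=\langle xp',q\rangle+\langle p,yq'\rangle+c\langle p,q\rangle-\int w_1p\int w_2q.\tag{11}$$

Differentiate $\langle P,Q^T\rangle=I$ using (10) and (11). With $\mathcal DQ=(y\partial_y+E)Q$, we get

$$\langle\partial_iP,Q^T\rangle+\langle P,\partial_iQ^T\rangle=W_i,\qquad
\langle\mathcal DP,Q^T\rangle+\langle P,\mathcal DQ^T\rangle=\pi\eta^T-c .$$

In each sum the first matrix is lower triangular and the second is upper triangular. Their diagonals agree, because $P_k$ and $Q_k$ have the same leading coefficient. Let $L(W)$ be the strictly lower triangular part of $W$ plus half its diagonal. Then

$$\boxed{\ \partial_iP=L(W_i)P,\qquad \mathcal DP=\big(L(\pi\eta^T)-\tfrac c2\big)P.\ }\tag{12}$$

The same two operations apply to the single integrals. For fixed $p$ these do not depend on $t$, and

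$$\partial_1\!\int\! w_1p=\mu_1p(s),\qquad E\!\int\! w_1p=\int w_1\cdot\big((a+1-z)p+zp'\big),$$

$$\partial_1p^{(1)}(x)=\frac{\mu_1p(s)}{x-s},\qquad \mathcal Dp^{(1)}=(zp')^{(1)}+(a-x)p^{(1)}+\int\! w_1p .$$

Put $\theta_1=1$ and $\theta_2=0$, so that $v^i=Q^{(\theta_i)}(y_i)$. Combining these formulas with (12) gives, for $f=P^{(\varepsilon)}(x)$,

$$\partial_if=L(W_i)f+\frac{\varepsilon\theta_i\mu_i}{x-x_i}u^i,\qquad 
\mathcal Df=\big(L(\pi\eta^T)-\tfrac c2+\varepsilon(a-x)\big)f+\varepsilon\pi,\tag{13}$$

$$\partial_i\pi=L(W_i)\pi+\theta_i\mu_iu^i,\qquad 
E\pi_n=\Big(\big(L(\pi\eta^T)-\tfrac c2+a+1-\mathsf X\big)\pi\Big)_n.\tag{14}$$

Since $(L(uv^T)f)_k=u_k\big(\sum_{l<k}v_lf_l+\frac12v_kf_k\big)$, we have on the window

$$L(uv^T)f=B(uv^T)f+(f|v)\,u.\tag{15}$$

### Step 3. Reading off the equations

For each variable we compare the dilation flow with the two cutoff flows through $E=s\partial_1+t\partial_2$.

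*The variables $S_k$.* The leading coefficients in (12) give

$$\partial_i\log S_k=\tfrac12(W_i)_{kk},\qquad k+E\log S_k=\tfrac12(\pi_k\eta_k-c).$$

The first is the equation for $S_k$ in (3). Comparing the two gives $\Delta_{kk}=2k+c$ for all $k\le n+1$. Thus (C3) holds and $W_0=\pi\eta^T$.

*The variable $X$.* Apply (12) to $xP_n=(\mathsf XP)_n$ and take the coefficient of $P_n$. This gives

$$\partial_iX=[L(W_i),\mathsf X]_{nn},\qquad EX=[L(\pi\eta^T),\mathsf X]_{nn}+X.$$

Since $[L(W),\mathsf X]_{nn}=\beta W_{n-}-\alpha W_{+n}$, the first formula completes (3). Comparing the two gives (C4).

*The variables $\pi_k$.* By (9) and (15), the first formula of (14) is (4). By (7) and (15), the second is

$$E\pi_n=\pi_n\big(\ell_0(\pi)-\tfrac12\pi_n\eta_n-\tfrac c2+a+1\big).$$

Comparing this with the middle row of (4), and using (C3), gives (C5).

*The variables $u^i$.* By (9) and (15), the equations (13) are (2). Evaluate them at $x=x_i$. Since $\partial_jx_i=0$ and $Ex_i=x_i$, we obtain

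$$\partial_ju^i=\mathcal B_j(x_i)u^i,\qquad Eu^i=(\mathcal E(x_i)+\gamma_i)u^i,$$

which is (5).

*The gap probability.* From $Z_{n+1}=\prod_{k\le n}S_k^{-2}$ we get $\partial_i\log Z_{n+1}=-\mu_iK(u^i,v^i)$. Let $f=P^{(1-\theta_i)}$, so that $f(x_i)=u^i$. Differentiating $(x-x_i)K(f,v^i)=\Gamma_{x,y_i}(f,v^i)$ at $x=x_i$ gives

$$K(u^i,v^i)=u^i_nm_{y_i}(v^i)/\pi_n+\Gamma_{x_i,y_i}(f'(x_i),v^i).$$

Substitute $xf'=\mathcal Df-s\partial_1f-t\partial_2f$ from (2). Scalar multiples of $u^i$ drop out by (C2), leaving (6). ∎

## 4. Proof of Theorem 2

The first two columns satisfy the differential equations by (2). For the third, put $q(y)=1/(x+y)$ and $\phi=-\int w_2q$. Cancelling the Cauchy denominator and using $yq=1-xq$ gives

$$xF_k=(\mathsf XF)_k+\phi\pi_k+\delta_{k0}/S_0\qquad(k\le n).$$

For $g=Q^{(\theta)}(y)$, equations (7) and (8) therefore give $\ell_x(F)=(F|\eta)+\phi$ and

$$(F|g)-\frac{\Gamma_{x,y}(F,g)}{x+y}=\frac{g_0/S_0-\phi\theta}{x+y}=q^{(\theta)}(y).$$

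The last equality is immediate for $\theta=0$ and is a partial fraction identity for $\theta=1$.

Formulas (10) and (11) also hold for this $q$, and $(x\partial_x+y\partial_y)q=-q$. So (12) and (15) give

$$\partial_iF=L(W_i)F-\mu_iq^{(\theta_i)}(y_i)u^i=\mathcal B_iF,$$

$$\mathcal DF=\big(L(\pi\eta^T)+\tfrac c2-1\big)F+\phi\pi=(\mathcal E+a+b)F.$$

These are the required equations for $x^{-a-b}F$.

For each column $f$, the difference $\ell_x(f)-(f|\eta)$ is independent of $n$. Hence

$$\ell_x(f)\big|_{n\to n+1}-\ell_x(f)=\eta_{n+1}f_{n+1},$$

which is the four-term recurrence.

Let $x\to\infty$ along the imaginary axis. Then $P_k\sim S_kx^k$ and $xP^{(1)}\to\pi$. By orthogonality, $F_k\sim(-1)^kx^{-k-1}/S_k$. After rescaling, the three columns thus tend to $(1,0,0)^T$, $\pi$ and $(0,0,1)^T$, which are independent because $\pi_n\ne0$. As a solution of $\partial_x\mathcal P_n=\mathcal A\mathcal P_n$, the matrix $\mathcal P_n$ is then invertible throughout the upper half-plane. ∎

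**Remark.** The third column printed in [WW] has $\langle P_k/(x-\cdot),1\rangle$ in place of $F_k$. For $n\ge3$ and $\int w_2\neq0$, that column is asymptotic to a nonzero multiple of $x^{-a-b-2}\pi$. It cannot solve the spectral equation, since $\mathcal A(\infty)\pi=\pi$. Their nonlinear system is unaffected.

## 5. Proof of Theorem 3

All equalities in this section are modulo the constraints. We change frame so that $\Gamma$ becomes the standard bilinear dot product. Put

$$H(x)f=(f_+/S_+,\ \ell_x(f),\ S_nf_n)^T,\qquad \tilde H(y)g=(S_ng_n,\ m_y(g),\ g_+/S_+)^T.$$

Both matrices are invertible, and $\Gamma_{x,y}(f,g)=\tilde H(y)g\cdot H(x)f$. Define

$$U^i=H(x_i)u^i,\qquad V^i=\tilde H(y_i)v^i,\qquad R_i=\mu_iU^i(V^i)^T,\qquad J=\operatorname{diag}(0,1,0),$$

$$C=\begin{pmatrix}n+1&\pi_+/S_+&0\\-S_n\eta_n&-a&-\eta_+/S_+\\0&S_n\pi_n&-n-c\end{pmatrix},\qquad M=xJ+C,\qquad N_i=\frac{s_iR_i}{x-x_i}.$$

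### Step 1. The Lax operators in the new frame

We claim that

$$H\,s_i(\partial_i-\mathcal B_i)H^{-1}=s_i\partial_i-N_i,\qquad H(\mathcal D-\mathcal E)H^{-1}=\mathcal D-M.\tag{16}$$

One calculation covers all three flows. Put

$$\Lambda_x(f)=S_n\pi_n\ell_x(f)=-S_n^2\,(f_+/S_+)+(Y+x)(S_nf_n)+S_-f_-.$$

Suppose a derivation $'$ satisfies, for some vectors $u,v$ and scalars $\kappa,\omega$,

$$\begin{aligned}
(f_+/S_+)'&=\big(\kappa u_++\omega(n+1)f_+\big)/S_+,\\
(S_nf_n)'&=S_n\big(\kappa u_n-\omega(n+c)f_n\big),\\
(S_-f_-)'&=S_-\big((\kappa-v_nf_n)u_-+\omega(1-n-c)f_-\big),\\
(S_n^2)'&=\big(u_nv_n-\omega(2n+c)\big)S_n^2,\\
(Y+x)'&=\beta u_-v_n-\alpha u_nv_++\omega(Y+x).
\end{aligned}\tag{17}$$

The product rule then gives

$$\Lambda_x(f)'=\kappa\Lambda_x(u)-\alpha S_nu_n(f_+v_n+f_nv_+)+\omega(1-n-c)\Lambda_x(f).\tag{18}$$

First take $'=\partial_i$ and an indeterminate vector $f$ with $f'=\mathcal B_if$. By (3) and its mirror, (17) holds with

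$$\omega=0,\qquad u=u^i,\qquad v=\mu_iv^i,\qquad\kappa=\Gamma_{x,y_i}(f,v)/(x-x_i).$$

Since $\Lambda_x(u)=\Lambda_{x_i}(u)+(x-x_i)S_nu_n$, equation (18) becomes

$$\Lambda_x(f)'=\kappa\Lambda_{x_i}(u)+S_nu_nm_{y_i}(v)\,\ell_x(f).$$

By (3) and (4), the coefficient of $\ell_x(f)$ here is $(S_n\pi_n)'$. Hence $\ell_x(f)'=\kappa\ell_{x_i}(u)$. With the first two lines of (17), this says $(Hf)'=\kappa U^i=R_iHf/(x-x_i)$.

Next take $'=\mathcal D$ and $f'=\mathcal Ef$. By (C3) and the mirror of (C4), equations (17) hold with $\omega=1$, $u=\pi$, $v=\eta$ and $\kappa=\ell_x(f)$. By (C5),

$$(S_n\pi_n)'=\Lambda_0(\pi)-(n+b)S_n\pi_n.$$

So (18) gives $\ell_x(f)'=(x-a)\ell_x(f)-\alpha(f_+\eta_n+f_n\eta_+)$. With the first two lines of (17), this says $(Hf)'=MHf$, and (16) is proved.

### Step 2. The normal form

By (5), (16) and their mirrors,

$$\begin{aligned}
\partial_jU^i&=\frac{R_jU^i}{x_i-x_j},& EU^i&=(x_iJ+C+\gamma_i)U^i,\\
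\partial_jV^i&=-\frac{R_j^TV^i}{x_i-x_j},& EV^i&=-(x_iJ+C^T+a+b-\gamma_i^*)V^i.
\end{aligned}\tag{19}$$

From the table, $E\mu_i=(a+b-\gamma_i-\gamma_i^*)\mu_i$. Therefore

$$\boxed{\ \partial_jR_i=\frac{[R_j,R_i]}{x_i-x_j},\qquad ER_i=[x_iJ+C,R_i],\qquad\partial_iC=[R_i,J].\ }\tag{20}$$

The last equation restates the top two rows of (4) and of its mirror, using (3). Note that $\partial_jR_i=\partial_iR_j$. Substituting (20) gives

$$s\partial_1N_2-t\partial_2N_1=[N_1,N_2],\qquad \mathcal DN_i-s_i\partial_iM=[M,N_i].\tag{21}$$

Provided $\partial_1$ and $\partial_2$ commute, (21) says that the three operators in (16) commute. Since

$$x(\partial_x-\mathcal A)=(\mathcal D-\mathcal E)-\textstyle\sum_is_i(\partial_i-\mathcal B_i),$$

so do the three operators in Theorem 3. This already proves compatibility along every smooth solution of the constrained system. It remains to show formally that the constraints are preserved and that $[\partial_1,\partial_2]=0$.

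### Step 3. The constraints are preserved

For (C2), equations (19) show that $\partial_j$ and $E$ send $V^i\cdot U^i$ to multiples of itself. For (C1), equations (3), (4) and their mirrors give

$$\partial_i(\pi_n\eta_n-X-Y)=-(W_i)_{nn}(\pi_n\eta_n-X-Y).$$

Multiplied by $S_n$, constraint (C5) reads $(sR_1+tR_2)_{32}=\Lambda_0(\pi)-(n+b)S_n\pi_n$. Apply $\partial_i$ and write $R=R_i$. By (20), the left side gives $(R+[x_iJ+C,R])_{32}$. On the right, use (18) with $f=\pi$, $u=u^i$, $v=\mu_iv^i$, $\kappa=m_{y_i}(v)$ and $x=\omega=0$. Both results equal

$$S_n\pi_n(R_{22}-R_{33})-R_{31}\pi_+/S_+-(n+b+x_i)R_{32}.$$

For (C3) and (C4), put $A*W=B(A)W+WB(A^T)^T$. For window indices with $l\in\{k,k+1\}$, the definition of $B$ gives

$$(A*W-W*A)_{kl}=\tfrac12(A_{ll}-A_{kk})W_{kl}-\tfrac12(W_{ll}-W_{kk})A_{kl}.\tag{22}$$

Equations (4), (5) and their mirrors give

$$\partial_jW_i-\partial_iW_j=W_j*W_i-W_i*W_j,\tag{23}$$

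$$\partial_i(\pi\eta^T)-(E+1)W_i=W_i*(\pi\eta^T)-W_0*W_i,$$

because the terms containing $\Gamma$, $\ell$ or $m$ cancel in each difference. Adding $s_j$ times the first identity to the second yields

$$\partial_i\Delta=W_i*\Delta-\tilde\Delta*W_i,$$

where $\tilde\Delta$ is $\Delta$ with its $(k,k)$ entry replaced by $2k+c$.

The entries $(n,n)$, $(n,+)$ and $(-,n)$ of $W_i*\Delta$ do not involve $\Delta_{++}$ or $\Delta_{--}$. By (C3) we may replace $\Delta$ by $\tilde\Delta$ in them. For these three entries, (22) and (3) give

$$\partial_i\Big(\frac{S_k}{S_l}\Delta_{kl}\Big)=-(l-k)\frac{S_k}{S_l}(W_i)_{kl}.$$

Thus $\partial_i\Delta_{nn}=0$ and $\partial_i(\alpha\Delta_{n+}-\beta\Delta_{-n})=\partial_iY$. So (C3) and the mirror of (C4) are preserved. The two remaining constraints follow by mirror symmetry.

### Step 4. The derivations commute

By (22), (23) and (3), the quantity $\partial_j\big((S_k/S_l)(W_i)_{kl}\big)$ is symmetric in $i,j$ for $l\in\{k,k+1\}$. Hence the derivation $[\partial_1,\partial_2]$ annihilates $S_k$ and $Y$, and by mirror symmetry $X$.

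It annihilates $C$ because $\partial_jR_i=\partial_iR_j$. It annihilates $U^i$ because (19), together with the second identity of (21) for $N_j$ at $x=x_i$, gives $[E,s_j\partial_j]U^i=0$. The same holds for $V^i$ by symmetry.

These quantities determine all the variables except $\pi_-$ and $\eta_-$, and (C5) and its mirror determine those two. Therefore $[\partial_1,\partial_2]=0$. ∎

## Appendix. Dictionary with [WW]

Numbering refers to the arXiv version. In [WW], $X$, $Y$ and $K(P^{(\varepsilon)}(x),Q^{(\theta)}(y))$ are written $X_{n,n}$, $Y_{n,n}$ and $K_n^{\varepsilon,\theta}(x,y)$. Expanding our definitions and using (C1) gives their matrices:

$$f^TG_n(x,y)g=\pi_n\eta_n\Gamma_{x,y}(f,g),\qquad \mathcal B_n^{(\infty,0)}=B(W_1),\qquad\mathcal C_n^{(\infty,0)}=B(W_2),$$

$$\mathcal A_n^{(0,+)}+\mathcal A_n^{(\diagdown)}=\mathcal E(s)-tB(W_2),\qquad 
\mathcal A_n^{(0,-)}+\mathcal D_n^{(\diagdown)}=\mathcal E(-t)+a+t-sB(W_1).$$

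Their barred matrices and $\mathcal D_n^{(0,\pm)}$ are the mirrors of these.

Their Lax matrices $\mathcal A_n,\mathcal B_n,\mathcal C_n$ are our $\mathcal A,\mathcal B_1,\mathcal B_2$. With $\mathbf e=(0,1,0)^T$,

$$\operatorname*{Res}_{x=x_i}\mathcal B_i=\frac{\mu_iu^i\big(G_n(x_i,y_i)v^i\big)^T}{\pi_n\eta_n},\qquad 
\mathcal B_i(\infty)=B(W_i)+\frac{\mu_im_{y_i}(v^i)}{\pi_n}u^i\mathbf e^T,$$

$$\mathcal A_n^{(s)}=-\operatorname*{Res}_{x=s}\mathcal B_1,\qquad \mathcal A_n^{(-t)}=\operatorname*{Res}_{x=-t}\mathcal B_2,\qquad\mathcal A_n^{(\infty)}=\frac{\pi\mathbf e^T}{\pi_n},$$

$$\mathcal A_n^{(\Sigma)}=\mathcal E(0)-s\mathcal B_1(\infty)-t\mathcal B_2(\infty).$$

The central entry of $\mathcal A_n^{(\Sigma)}$ takes its printed form after applying (C5).

| Statement in [WW] | Here |
|---|---|
| Props. 4.6 and 4.10 ($\sigma$-functions, confluent kernels) | Theorem 1(d); by (C2), $B(W_i)$ may be replaced by $\mathcal B_i(\infty)$ in (6) |
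| Prop. 4.11 and the two bilinear constraints | (C1)–(C5) |
| Prop. 4.12 (partial derivatives) | First equation of (2) at $x=s$ and $x=-t$ |
| Prop. 4.13 (total derivatives) | Second equation of (5) |
| Props. 4.14 and 4.15 ($\pi,\eta,X,Y$) | (4) and (3) |
| Remarks 4.2–4.3 and Prop. 4.16 (consistency, compatibility) | Theorem 3 |
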